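\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of superrigidity and K-stability]{A short proof of birational superrigidity and K-stability for Fano complete intersections of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

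\begin{abstract}
We give a short proof of Zhuang's theorem that a smooth Fano complete intersection of index one, codimension $r$ and dimension at least $10r$ is birationally superrigid and K-stable. Both properties are deduced from a single bound on log canonical thresholds. The proof of this bound uses only Nadel vanishing, inversion of adjunction, the theorems of Bertini and B\'ezout, and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Birational superrigidity and K-stability both restrict how singular the pluri-anticanonical divisors of a Fano variety can be. For smooth hypersurfaces of index one and dimension at least three, the first property was established in a series of works that includes \cite{IM71,Puk02,dFEM03,dF16}, and the second in \cite{Fuj19a}. In higher codimension, Zhuang proved the following two theorems, with no generality assumption on the equations.

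\begin{thm}[{\cite[Theorem 1.2]{Zhu20}}]\label{thm:rigid}
A smooth Fano complete intersection $X\subseteq\bP^{n+r}$ of index one and dimension $n\ge 10r$ is birationally superrigid.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3(2)]{Zhu20}}]\label{thm:stable}
Every $X$ as in Theorem \ref{thm:rigid} is K-stable.
\end{thm}

Koll\'ar \cite{Kol19} gave a streamlined account of the rigidity argument for hypersurfaces. The method has been extended to certain singular complete intersections \cite{LZ18} and to projectively normal Fano manifolds \cite{Suz21}. More recent results give K-stability for general complete intersections \cite{CDD26} and for smooth hypersurfaces of index one in a quadric \cite{Hu26}, but they do not contain Theorem \ref{thm:stable}.

The aim of this note is to prove Theorems \ref{thm:rigid} and \ref{thm:stable} by a shorter and more elementary route. (The results of \cite{Zhu20} on the threefold $X_{2,3}\subseteq\bP^5$ and on higher index are separate, and we do not treat them.) The central statement is the following.

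\begin{thm}\label{thm:lct}
Let $X$ be as in Theorem \ref{thm:rigid} and let $H$ be the hyperplane class. Let $k\in\{1,2\}$ and $m\ge1$. Suppose that $D_1,\dots,D_k\in|mH|$ intersect in codimension $k$, and let $\fb\subseteq\cO_X$ be the ideal generated by their local equations. Then
\[
\lct_x(\fb)\ge\frac{2k}{3m}\qquad\text{for every }x\in X.
\]
\end{thm}

Thus effective $\bQ$-divisors in the anticanonical class have log canonical threshold at least $\frac23$, and movable ones have threshold at least $\frac43$. The local input is a lemma with a ten-line proof.

\begin{lem}\label{lem:box}
Let $y$ be a point of a smooth variety $Y$ of dimension $e\ge1$, let $\fa\subseteq\cO_{Y,y}$ be an ideal, and let $d$ be a positive integer. If $\ell(\cO_{Y,y}/\fa)<\frac12(d+1)^e$, then $\lct_y(\fa)\ge\frac2d$.
\end{lem}

We keep the main idea of \cite{Zhu20}, which builds on \cite{dF16}: pass to a linear section on which a multiplier ideal has finite colength, and bound that colength by Nadel vanishing. The arguments around this step are simplified in three ways.

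First, Lemma \ref{lem:box} replaces both local inequalities used in \cite{Zhu20}. For $e=2$ it gives Corti's inequality \cite{Cor00,dFEM04}, and for $d=1$ it gives the required colength bound. No degeneration to monomial ideals, semicontinuity in families, or Newton polytope is needed. The use of leading monomials in this setting goes back to \cite{dFEM04}, and the reflection of a box was suggested by the lattice point bound $\frac12 3^e$ in \cite{Kol19}. We apply the reflection to the ideal itself, and so reduce the question to a single function.

Second, we do not quote the multiplicity bound for cycles of Pukhlikov, Cheltsov and Suzuki (\cite[Proposition 5]{Puk02}; \cite[Proposition 2.1 and Remark 2.2]{Suz17}). We prove what is needed in Proposition \ref{prop:small}. The geometry is Pukhlikov's iterated cone construction, and the count of polar points is the one in \cite[\S2]{Suz17}. However, we write down the final variety at once, by divided differences. This removes the residual intersection theory and the induction on cycles.

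Third, the constant $\frac43$ leaves room to spare. Superrigidity then follows without converting a non-canonical singularity into a non-log canonical one on a section. K-stability follows from a count of sections. For this we borrow from Stibitz and Zhuang \cite{SZ19} the observation that at most one prime divisor can be very singular along a given valuation. We need neither their criterion, which rests on the log concavity of restricted volumes, nor Birkar's theorem that global thresholds are attained.

Section \ref{sec:prelim} states the standard results that we use. Section \ref{sec:lct} proves Lemma \ref{lem:box} and Theorems \ref{thm:lct} and \ref{thm:rigid}. Section \ref{sec:K} proves Theorem \ref{thm:stable}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$, points are closed, and $\ell$ denotes length. Let $Y$ be a smooth variety and $E$ a prime divisor over $Y$. Its log discrepancy $A(E)$ is an integer, and is at least the codimension of the center of $E$ on $Y$. For a nonzero ideal $\fa$ and a rational number $c>0$, the log canonical threshold and the multiplier ideal at $y\in Y$ are
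\begin{gather*}
\lct_y(\fa)=\min_E\frac{A(E)}{\ord_E\fa},\\
\cJ(\fa^c)_y=\{f\in\cO_{Y,y}\mid \ord_Ef>c\ord_E\fa-A(E)\text{ for all }E\}.
\end{gather*}
Here $E$ runs over the divisors whose center contains $y$, and the unit ideal has threshold $\infty$. The set $\{y\mid\lct_y(\fa)<c\}$ is closed, and $\cJ(\fa^c)$ is trivial at $y$ exactly when $c<\lct_y(\fa)$. We use the following textbook facts.

\begin{enumerate}
\item[(F1)] \emph{Inversion of adjunction} \cite[Theorem 5.50]{KM98}. Let $Y'\subseteq Y$ be a smooth divisor through $y$, and let $\Delta$ be an effective $\bQ$-divisor whose support does not contain $Y'$. If $(Y',\Delta|_{Y'})$ is log canonical at $y$, then so is $(Y,Y'+\Delta)$.
\item[(F2)] \emph{Its form for morphisms} \cite[\S9.5.A]{Laz04}. If $\phi\colon Y'\to Y$ is a morphism of smooth varieties and $\fa\cO_{Y'}\neq0$, then $\lct_{\phi(y)}(\fa)\ge\lct_y(\fa\cO_{Y'})$ for all $y\in Y'$.
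\item[(F3)] \emph{Bertini} \cite[Example 9.5.9]{Laz04}. If $Y'$ is a general member of a base point free linear system on $Y$, then $\cJ((\fa\cO_{Y'})^c)=\cJ(\fa^c)\cO_{Y'}$.
\item[(F4)] \emph{Nadel vanishing} \cite[\S9.4]{Laz04}. Let $Y$ be projective, and let $L$ and $N$ be Cartier divisors. If $\fa\otimes\cO_Y(N)$ is globally generated and $L-K_Y-cN$ is ample, then $H^1(Y,\cJ(\fa^c)\otimes\cO_Y(L))=0$.
\end{enumerate}

For $X$ as in Theorem \ref{thm:rigid} we have $-K_X\sim H$, and $\Pic(X)=\bZ H$ by the Lefschetz theorem. Eliminating a linear equation lowers $r$ and preserves the inequality $n\ge10r$. We therefore assume throughout that $X$ is defined by $r\ge1$ forms $f_1,\dots,f_r$ of degree at least two.

\subsection{K-stability}

Let $X$ be a Fano manifold of dimension $n$ and $E$ a prime divisor over $X$. Set
\begin{gather*}
\vol(-K_X-tE)=\limsup_{q\to\infty}\frac{n!}{q^n}\dim\{s\in H^0(X,-qK_X)\mid\ord_Es\ge tq\},\\
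S(E)=\frac1{(-K_X)^n}\int_0^\infty\vol(-K_X-tE)\,\mathrm{d}t.
\end{gather*}

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{Fuj19b}, \cite[Theorem 3.7]{Li17}}]\label{thm:valuative}
If $S(E)<A(E)$ for every prime divisor $E$ over $X$, then $X$ is K-stable.
\end{thm}

\subsection{Birational superrigidity}

A Fano manifold of Picard number one is birationally superrigid if its only birational maps to Mori fiber spaces are isomorphisms. For a linear system $\cM$, write $\ord_E\cM=\min_{D\in\cM}\ord_ED$.

\begin{thm}[{Noether--Fano inequality, \cite[Theorem 4.2]{Cor95}}]\label{thm:NF}
Let $X$ be a Fano manifold with $\Pic(X)=\bZ K_X$. Suppose that
\[
\ord_E\cM\le m(A(E)-1)
\]
for every $m\ge1$, every linear system $\cM\subseteq|-mK_X|$ without fixed components, and every exceptional prime divisor $E$ over $X$. Then $X$ is birationally superrigid.
\end{thm}

\section{Lower bounds of log canonical thresholds}\label{sec:lct}

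We begin with the local statements.

\begin{proof}[Proof of Lemma \ref{lem:box}]
Fix local coordinates $z_1,\dots,z_e$ at $y$. For $0\ne f\in\cO_{Y,y}$, let $\nu(f)\in\bZ_{\ge0}^e$ be the lexicographically smallest exponent in the Taylor series of $f$, so that $\nu(fg)=\nu(f)+\nu(g)$. Let $\Lambda=\nu(\fa\setminus\{0\})$. The monomials $z^u$ with $u\notin\Lambda$ are linearly independent modulo $\fa$, so $\Lambda$ contains more than half of the box $\{0,\dots,d\}^e$. It therefore contains both $u$ and $(d,\dots,d)-u$ for some $u$. Multiplying the corresponding elements of $\fa$, we obtain $h\in\fa^2$ with $\nu(h)=(d,\dots,d)$.

We show by induction on $e$ that $(Y,\frac1d\dv h)$ is log canonical at $y$ whenever $\nu(h)=(d,\dots,d)$. This is clear for $e=1$. For $e>1$, write $h=z_1^dh'$. The restriction of $h'$ to $Y'=\{z_1=0\}$ has smallest exponent $(d,\dots,d)\in\bZ^{e-1}$, so the induction hypothesis and (F1) apply to $\frac1d\dv h=Y'+\frac1d\dv h'$.

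Hence $2\ord_E\fa\le\ord_Eh\le dA(E)$ for every $E$ whose center contains $y$.
\end{proof}

\begin{cor}[cf.\ \cite{Cor00,dFEM04}]\label{cor:corti}
Let $y$ be a point of a smooth variety $Y$ of dimension $k\in\{1,2\}$, and let $m$ be a positive integer. If $\fa\subseteq\cO_{Y,y}$ is generated by $k$ elements and $\ell(\cO_{Y,y}/\fa)\le m^k$, then $\lct_y(\fa)\ge\frac km$.
\end{cor}

\begin{proof}
For $k=1$ we have $\fa=(z^j)$ with $j\le m$. For $k=2$, the module $\fa^i/\fa^{i+1}$ is generated by $i+1$ elements over $\cO_{Y,y}/\fa$, so $\ell(\cO_{Y,y}/\fa^q)\le\frac12q(q+1)m^2$. Lemma \ref{lem:box} with $d=(q+1)m$ gives
\[
\lct_y(\fa)=q\lct_y(\fa^q)\ge\frac{2q}{(q+1)m}.
\]
Now let $q\to\infty$.
\end{proof}

Next we show that the bound $\frac km$ holds on $X$ away from a small set.

\begin{prop}\label{prop:small}
In the setting of Theorem \ref{thm:lct}, the closed set
\[
Z=\{x\in X\mid\lct_x(\fb)<k/m\}
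\]
has dimension less than $kr$.
\end{prop}

\begin{proof}
Let $W\subseteq X$ be an irreducible closed subvariety of dimension $kr$. We must find a point of $W$ outside $Z$. To do so we map a $k$-dimensional projective scheme $R$ to $X$, in such a way that $\deg R$ smooth points of $R$ land in $W$, and apply B\'ezout's theorem on $R$.

Write $\bP^{n+r}=\bP(V)$ and $B=D_1\cap\dots\cap D_k$. Let $\widehat X,\widehat W,\widehat B\subseteq V$ be the affine cones.

\smallskip
(1) \emph{Construction of $R$.} Fix a general $p=(p_1,\dots,p_k)\in V^k$. For $(w,t)\in V\oplus\bC^k$, put $w_0=w$ and
\[
w_j=w_{j-1}+t_jp_j,\qquad g_{ij}=\frac{f_i(w_j)-f_i(w_{j-1})}{t_j}\qquad(1\le i\le r,\ 1\le j\le k).
\]
Each $g_{ij}$ is a form of degree $\deg f_i-1>0$ in $(w,t)$. For $t_j=0$ it equals the directional derivative $\partial_{p_j}f_i(w_{j-1})$. Let $R$ be the subscheme cut out by these $kr$ forms on the $(kr+k)$-dimensional cone
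\[
\{[w:t]\in\bP(V\oplus\bC^k)\mid w\in\widehat W\}.
\]
Every component of $R$ has dimension at least $k$. By induction on $j$, all the $f_i(w_j)$ vanish on $R$.

As $p$ is general, no $p_j$ lies in $\widehat X$, and the span of the $p_j$ meets $\widehat W$ only at $0$. It follows that none of $w_0,\dots,w_k$ is zero at a point of $R$. Indeed, $w_j=0$ would force $w=0$, and then the first index $l$ with $t_l\ne0$ would give $t_lp_l=w_l\in\widehat X$. We thus have a morphism
\[
\phi\colon R\to X,\quad[w:t]\mapsto[w_k],\qquad\text{with }\phi^*\cO_X(1)=\cO_R(1).
\]

\smallskip
(2) \emph{The linear section $\Gamma=R\cap\{t=0\}$.} The scheme $\Gamma$ is the fiber over $p$ of
\[
I=\{([w],p)\in W\times V^k\mid\partial_{p_j}f_i(w)=0\text{ for all }i,j\}\longrightarrow V^k.
\]
Since $X$ is smooth, $I$ is a vector bundle of rank $k(n+1)$ over $W$. So $I$ is integral, of dimension $kr+k(n+1)=\dim V^k$. The map is surjective, because $kr$ forms of positive degree have a common zero on $W$. By generic smoothness, $\Gamma$ is nonempty, finite and reduced.

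Since $\Gamma$ is cut out on $R$ by $k$ linear forms, $R$ has pure dimension $k$. At each point of $\Gamma$ these $k$ forms generate the maximal ideal of $R$. Hence $R$ is smooth along $\Gamma$ and $\deg R=\#\Gamma$. Note also that $\phi(\Gamma)\subseteq W$.

\smallskip
(3) \emph{The set $\phi^{-1}(B)$ is finite.} Let $p$ vary, and consider the triples $(w,t,p)\in\widehat W\times\bC^k\times V^k$ such that $t\ne0$, all $w_j$ are nonzero, all $g_{ij}$ vanish, and $w_k\in\widehat B$. There are $k+(kr+1)$ parameters for $t$ and $w$. Now choose $p_1,\dots,p_k$ in turn. If $t_j=0$, then $p_j$ lies in the tangent space of $\widehat X$ at the smooth point $w_{j-1}$. If $t_j\neq0$, then $p_j$ is determined by $w_j\in\widehat X$. In either case there are at most $n+1$ parameters for $p_j$. For the last $j$ with $t_j\ne0$ there are at most $n+1-k$, because then $w_j=w_k\in\widehat B$. So the triples form a set of dimension at most
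\[
k+(kr+1)+k(n+1)-k=\dim V^k+1.
\]
Its fiber over a general $p$ has dimension at most one and is stable under scaling $(w,t)$. Thus $\phi^{-1}(B)\setminus\Gamma$ is finite, and so is $\phi^{-1}(B)$.

\smallskip
(4) \emph{Conclusion.} By (3), the equations of $D_1,\dots,D_k$ pull back to $k$ sections of $\cO_R(m)$ with finitely many common zeros. At a smooth point of $R$, their intersection multiplicity is the colength of the ideal they generate. B\'ezout's theorem and (2) give
\[
\sum_{y\in\Gamma}\ell(\cO_{R,y}/\fb\cO_{R,y})\le m^k\deg R=m^k\cdot\#\Gamma.
\]
So some $y\in\Gamma$ contributes at most $m^k$. By Corollary \ref{cor:corti} and (F2), applied to a smooth neighborhood of $y$, we get $\lct_{\phi(y)}(\fb)\ge\frac km$. Hence $\phi(y)\in W\setminus Z$.
\end{proof}

The remaining points are handled by Nadel vanishing, following \cite{Zhu20}.

\begin{proof}[Proof of Theorem \ref{thm:lct}]
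Fix $x\in X$ and a rational number $0<c<\frac km$. Let $Y$ be the intersection of $X$ with $2r-1$ general hyperplanes through $x$. It is a smooth complete intersection of dimension $n-2r+1$ in $\bP^{n-r+1}$, with $K_Y\sim(2r-2)H|_Y$. Put $\fb_Y=\fb\cO_Y\neq0$ and $\cJ=\cJ(\fb_Y^c)$.

By Proposition \ref{prop:small} we have $\dim Z\le2r-1$, so $Y\cap Z$ is finite. The hyperplanes through $x$ have no base points on $X\setminus\{x\}$. Hence, by (F3), $\cJ$ is trivial outside the finite set $(Y\cap Z)\cup\{x\}$. The divisor $2rH|_Y-K_Y-cmH|_Y\sim_\bQ(2-cm)H|_Y$ is ample, so $H^1(Y,\cJ\otimes\cO_Y(2r))=0$ by (F4). Since complete intersections are projectively normal, we obtain
\[
\ell(\cO_{Y,x}/\cJ_x)\le h^0(Y,\cO_Y(2r))\le\binom{n+r+1}{2r}.
\]
The binomial theorem and the inequality $(5/4)^3<2$ give
\[
\binom{n+r+1}{2r}\le4^{2r}\Bigl(1+\frac14\Bigr)^{n+r+1}<2^{4r+(n+r+1)/3}\le2^{n-2r}.
\]
The last step is equivalent to $2n\ge19r+1$, which holds as $n\ge10r$. Lemma \ref{lem:box} with $d=1$ and $e=n-2r+1$ now yields $\lct_x(\cJ)\ge2$.

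For every divisor $E$ over $Y$ whose center contains $x$, we therefore have
\[
c\ord_E\fb_Y-A(E)<\ord_E\cJ\le\tfrac12A(E).
\]
Together with (F2), this gives $\lct_x(\fb)\ge\lct_x(\fb_Y)\ge\frac23c$. Let $c\to\frac km$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\cM\subseteq|mH|$ and $E$ be as in Theorem \ref{thm:NF}. Since $E$ is exceptional, $A(E)\ge2$. Choose $D_1,D_2\in\cM$ without common components and let $\fb$ be the ideal generated by their equations. Then $\ord_E\cM\le\ord_E\fb$.

If $A(E)\ge4$, then Theorem \ref{thm:lct} gives
\[
\ord_E\fb\le\tfrac34mA(E)\le m(A(E)-1).
\]
If $A(E)\le3$, then the center of $E$ has dimension at least $n-3\ge2r$. By Proposition \ref{prop:small} it is not contained in $Z$, so
\[
\ord_E\fb\le\tfrac12mA(E)\le m(A(E)-1).
\]
Thus Theorem \ref{thm:NF} applies.
\end{proof}

\section{A criterion for K-stability}\label{sec:K}

The next estimate is weaker than those of \cite{SZ19} and \cite[\S4]{Zhu20}, but it is elementary and it suffices here. For a divisor $D\sim qH$ we write $\deg D=q$.

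\begin{lem}\label{lem:S}
Let $X$ be a Fano manifold of dimension $n$ whose Picard group is generated by $H=-K_X$. Let $E$ be a prime divisor over $X$ and let $a>0$. Suppose that all prime divisors $P\subseteq X$ satisfy $\ord_EP\le2a\deg P$, and that all but at most one satisfy $\ord_EP\le a\deg P$. Then $S(E)\le\frac{n+2}{n+1}\,a$.
\end{lem}

\begin{proof}
Let $P$ be the prime divisor that violates the second inequality, or any prime divisor if there is none. Let $u>0$, and suppose that $D\in|qH|$ satisfies $\ord_ED\ge(1+u)aq$. If $j$ is the coefficient of $P$ in $D$, then
\[
(1+u)aq\le\ord_ED\le2aj\deg P+a(q-j\deg P),
\]
that is, $j\deg P\ge uq$. For $u>1$ there is no such $D$. For $u\le1$, every such $D$ contains $j_qP$, where $j_q=\lceil uq/\deg P\rceil$. The corresponding sections therefore form a space of dimension at most $h^0(X,(q-j_q\deg P)H)$. Letting $q\to\infty$, we get
\[
\vol(H-(1+u)aE)\le(1-u)^n(H^n).
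\]
For $0\le t\le a$ we use the trivial bound $\vol(H-tE)\le(H^n)$. Altogether,
\[
S(E)\le a+a\int_0^1(1-u)^n\,\mathrm{d}u=\frac{n+2}{n+1}\,a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $E$ be a prime divisor over $X$ and put $a=\frac34A(E)$. Theorem \ref{thm:lct} with $k=1$ gives $\ord_EP\le2a\deg P$ for every prime divisor $P\subseteq X$. For distinct prime divisors $P$ and $P'$, apply it with $k=2$ to $D_1=(\deg P')P$ and $D_2=(\deg P)P'$. This gives
\[
\min\Bigl\{\frac{\ord_EP}{\deg P},\frac{\ord_EP'}{\deg P'}\Bigr\}\le a.
\]
So the hypotheses of Lemma \ref{lem:S} hold. As $n>2$, we conclude that
\[
S(E)\le\frac{3(n+2)}{4(n+1)}A(E)<A(E).
\]
By Theorem \ref{thm:valuative}, $X$ is K-stable.
\end{proof}

\end{document}
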